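\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ints}{\mathbb Z}
\newcommand{\Nbar}{\overline N}
\newcommand{\mbar}{\overline m}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Wronskians and the non-Archimedean Gol'dberg conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental meromorphic function over a complete, algebraically closed non-Archimedean field of characteristic zero, such as $\mathbb C_p$. We prove the analogue of Gol'dberg's conjecture in a sharp form: up to a logarithmic error and outside a small set of radii, $k\Nbar(r,f)+m(r,f)\le N(r,1/f^{(k)})$ for every $k\ge1$. The same holds for linear differential operators with rational coefficients under a Diophantine condition that cannot be dropped. We also turn the non-Archimedean second main theorem for curves in $\mathbb P^n$ into an asymptotic equality, and find its optimal error term.
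\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

This paper is about lower bounds for the number of zeros of derivatives and Wronskians of non-Archimedean meromorphic functions. Nevanlinna theory readily bounds these numbers from above. Bounds in the other direction are obstructed, in residue characteristic $p$, by wild ramification.

Over $\mathbb C$, Gol'dberg conjectured that the distinct poles of a transcendental meromorphic function $f$ are no more frequent than the zeros of $f^{(k)}$, for any $k\ge2$. Frank and Weissenborn (\cite{FW}) treated functions with simple poles. Yamanoi (\cite{Ya}) proved the conjecture, showing that
\begin{equation}\label{Eyamanoi}
(k-1)\Nbar(r,f)\le N(r,1/f^{(k)})+o(T(r,f))
\end{equation}
outside a set of logarithmic density zero. In the same paper he showed that the second main theorem becomes an asymptotic equality when the targets are allowed to depend on $r$. Eremenko (\cite{Er}) raised the corresponding problem for Cartan's theorem on curves in $\mathbb P^n$.

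Now let $K$ be a complete, algebraically closed non-Archimedean field of characteristic $0$. Cartan's inequality is known over $K$ (\cite{KT}, \cite{CY}). The closest results in the opposite direction that we know of are the following two. B\'ezivin, Boussaf and Escassut (\cite{BBE}) showed that $f'$ has infinitely many zeros if $f$ is transcendental and its multiple poles have at most polynomial growth. B\'ezivin (\cite{Be}) compared generalized Wronskians with ordinary ones, and deduced that entire functions whose Wronskian is a nonzero polynomial are polynomials.

We prove Gol'dberg's inequality over $K$, with no restriction on the growth of $f$ or on the multiplicities of its poles. It holds for every \emph{Diophantine} linear differential operator with coefficients in $K(z)$ (Definition \ref{Ddioph}). This class contains $(d/dz)^k$, all operators with constant coefficients, and all operators with coefficients in $\overline{\mathbb Q}(z)$. We write ``for nearly all $r$'' to mean ``for all $r$ outside a set of finite logarithmic measure.''

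\begin{theorem}\label{Tmain}
Let $f$ be a transcendental meromorphic function on $K$, and let $L$ be a Diophantine operator of order $k\ge1$. Then $Lf\ne0$, and for nearly all $r$,
$$k\Nbar(r,f)+m(r,f)\le N(r,1/Lf)+O\bigl(\log(rT(r,f))\bigr).$$
\end{theorem}

\begin{remark}\label{Rmain}
\begin{enumerate}
\item[(i)] The error term is $o(T(r,f))$, so (\ref{Eyamanoi}) holds over $K$ with $k$ in place of $k-1$. This improvement is false over $\mathbb C$, as $\tan z$ shows.
\item[(ii)] Both terms on the left are sharp. By Jensen's formula, equality holds up to the error term whenever $f$ or $1/f$ is entire.
\item[(iii)] In residue characteristic $0$, every operator is Diophantine, and the proof gives the error term $O(\log r)$ for all large $r$. In residue characteristic $p>0$, neither the exceptional set nor the Diophantine hypothesis can be removed (Examples \ref{Xexceptional} and \ref{Xliouville}).
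\item[(iv)] Yamanoi's inequality has further terms, counting the multiple points of $f$ over finitely many values. We do not obtain those terms. Nor do we prove his truncated second main theorem for small functions over $K$; see \cite{AP} for that problem.
\end{enumerate}
\end{remark}

For our second result, let $g=(g_0:\cdots:g_n)$, $n\ge1$, be given by linearly independent entire functions with no common zero. Let $W$ be their Wronskian, and set $\|g\|_r=\max_j|g_j|_r$ and $T(r,g)=\log\|g\|_r$. Define
$$\mbar(r,g)=\sup\ \sum_{j=0}^n\log\frac{\|g\|_r}{|\ell_j(g)|_r},$$
where $\ell_0,\dots,\ell_n$ range over the systems of linear forms whose matrix lies in $GL_{n+1}(\mathcal O_K)$. Thus $\mbar(r,g)$ is the proximity of $g$ to the best choice of hyperplanes at radius $r$. We call a positive nondecreasing function $\varphi$ on $(0,\infty)$ \emph{convergent} if $\int_1^\infty dx/\varphi(x)<\infty$.

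\begin{theorem}\label{Tcartan}
Define $\delta(r)$ by the equation
$$\mbar(r,g)+N(r,1/W)=(n+1)T(r,g)-\binom{n+1}{2}\log r-\log|W|_1-\delta(r).$$
If $K$ has residue characteristic $0$, then $\delta=0$. If $K$ has residue characteristic $p>0$, normalized by $|p|=1/p$, then for every convergent $\varphi$ and nearly all $r$,
$$0\le\delta(r)\le\binom{n+1}{2}\log\varphi(T(r,g)).$$
\end{theorem}

For instance, $\varphi(x)=x(\log x)^{1+\epsilon}$, for large $x$, is allowed. The bound is optimal for every $n$ and $p$. It fails for every non-convergent $\varphi$ with $\varphi(2x)=O(\varphi(x))$, such as $x\log x$ (Example \ref{Xoptimal}). So an error term of the kind that Lang (\cite{La}) asked about over $\mathbb C$ also occurs over $K$, on the opposite side of the inequality.

The difficulty in both theorems is that $z\,d/dz$ multiplies $z^i$ by $i$, and $|i|$ can be arbitrarily small. A derivative can therefore be far smaller than expected. When $n=1$, the loss $\delta(r)$ is the different of a map of annuli, and it is well known to be at most $\log(1/|i|)$, where $i$ is the degree of the map (see \cite{CTT}). We bound the relevant degrees uniformly over a finite-dimensional space of functions, using the convexity of a volume. For a Wronskian, we then remove one function at a time and add up the losses. The resulting estimate is of the same nature as those of Dwork and Robba (\cite{DR}) and of \cite{Be}, but we do not use their results.

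A general operator $L$ need not have a full set of meromorphic solutions, so $Lf$ need not be a Wronskian. In that case we invert $L$ on Laurent coefficients. The estimate for this is adapted from Clark's proof (\cite{Cl}) that formal solutions converge.

\subsection{Plan of the paper}
In \S\ref{Sback} we recall the facts we need about norms, and prove the uniform bound on degrees. Theorem \ref{Tcartan} is proved in \S\ref{Swronskian}. The coefficient estimates are in \S\ref{Scoeff}. In \S\ref{Smain} we prove Theorem \ref{Tmain}, as a consequence of an asymptotic formula for $N(r,1/Lf)$, and give some applications. Appendix \ref{Aexamples} contains the examples.

\subsection{Notation and conventions}
The absolute value of $K$ is nontrivial, $\mathcal O_K$ is its valuation ring, and $p\ge0$ is the residue characteristic. If $p>0$, we take $|p|=1/p$. The usual absolute value of an integer $i$ is written $|i|_\infty$, so that $|i|\ge1/|i|_\infty$ for $i\ne0$. We set $\theta=z\,d/dz$.

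A meromorphic function $f$ is always written $f=P/Q$, with $P$ and $Q$ entire and without common zeros. For $r\ge1$, we set $N(r,f)=\int_1^r n(t)\,dt/t$, where $n(t)$ is the number of poles of $f$ in $|z|\le t$. We define $\Nbar(r,f)$ in the same way, without multiplicities. Also $m(r,f)=\log^+|f|_r$ and $T(r,f)=m(r,f)+N(r,f)$. The logarithmic measure on $[1,\infty)$ is $dr/r$. Implied constants never depend on $r$.

\section{Background material}\label{Sback}

\subsection{Norms and slopes}
The facts in this subsection are standard; see \cite{Ch}. For $R>0$, let $\mathcal A_R$ be the ring of Laurent series converging on $R<|z|<\infty$, and let $\mathcal M_R$ be its fraction field. For $r>R$, the norm $|\sum c_iz^i|_r=\max|c_i|r^i$ is multiplicative, so it extends to $\mathcal M_R$.

For $h\in\mathcal M_R^\times$, the function $\log|h|_r$ is continuous and piecewise affine in $\log r$, with integer slopes. It is convex if $h\in\mathcal A_R$. We write $\nu_r(h)$ for its slope to the right of $r$. If $h$ is entire, then $\nu_r(h)\ge0$.

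For $f$ meromorphic and nonzero, Jensen's formula reads
\begin{equation}\label{Ejensen}
N(r,1/f)-N(r,f)=\log|f|_r-\log|f|_1.
\end{equation}
Hence $N(r,f)=\log|Q|_r+O(1)$ and $T(r,f)=\log\max(|P|_r,|Q|_r)+O(1)$. The function $f$ is transcendental if and only if $T(r,f)/\log r\to\infty$.

Given $r>R$, each $h\in\mathcal M_R$ has a Laurent expansion $\sum c_{i,r}(h)z^i$ on some annulus $r<|z|<r'$. The coefficient $c_{i,r}(h)$ is $K$-linear in $h$, and $c_{i,r}(\theta h)=i\,c_{i,r}(h)$. If $h\ne0$ and $r'$ is close to $r$, the term of index $\nu_r(h)$ dominates on this annulus. Letting the radius decrease to $r$ gives
\begin{equation}\label{Ecoeff}
|c_{i,r}(h)|\,r^i\le|h|_r.
\end{equation}
Here equality holds for $i=\nu_r(h)$, and the inequality is strict for $i>\nu_r(h)$. We also have $|\theta h|_r\le|h|_r$.

\subsection{Finite-dimensional spaces of functions}
For $h_1,\dots,h_d\in\mathcal M_R$ linearly independent over $K$, set
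$$\vol_r(h_1,\dots,h_d)=\sup_{i_1,\dots,i_d}\bigl|\det\bigl(c_{i_j,r}(h_l)\bigr)_{j,l}\bigr|\,r^{i_1+\dots+i_d}.$$
A change of basis multiplies this by the absolute value of its determinant. We say that the $h_l$ are \emph{adapted at $r$} if the integers $\nu_r(h_l)$ are distinct.

\begin{lemma}\label{Ladapted}
\begin{enumerate}
\item[(i)] Some element of $GL_d(\mathcal O_K)$ transforms $(h_1,\dots,h_d)$ into a tuple adapted at $r$.
\item[(ii)] We have $\vol_r(h_1,\dots,h_d)\le\prod_l|h_l|_r$. If the tuple is adapted, then equality holds, and the supremum is attained at $i_j=\nu_r(h_j)$.
\item[(iii)] If the tuple is adapted, then $\nu_r$ takes only the values $\nu_r(h_l)$ on the nonzero elements of its span.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Reorder so that $|h_1|_r$ is largest, and let $i=\nu_r(h_1)$. By (\ref{Ecoeff}), each $c_{i,r}(h_l)/c_{i,r}(h_1)$ lies in $\mathcal O_K$. Subtracting these multiples of $h_1$, we may assume that $c_{i,r}(h_l)=0$ for $l\ge2$. Then no nonzero combination of $h_2,\dots,h_d$ has slope $i$, and we conclude by induction.

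(ii) The inequality follows from (\ref{Ecoeff}). For an adapted tuple, expand the determinant with $i_j=\nu_r(h_j)$. After multiplication by $r^{\sum i_j}$, the diagonal term has size $\prod|h_l|_r$. Every other term has a factor $c_{i_j,r}(h_l)$ with $i_j>\nu_r(h_l)$, so it is strictly smaller.

(iii) The nonzero terms of a linear combination have distinct slopes. So one of them strictly dominates the rest at all radii slightly larger than $r$.
\end{proof}

The next lemma is a form of Borel's growth lemma that is uniform over a vector space.

\begin{lemma}\label{Lslopes}
Let $E\subset\mathcal A_R$ be a finite-dimensional $K$-vector space, and let $R_0>R$.
\begin{enumerate}
\item[(i)] The slopes $\nu_r(h)$, for $r\ge R_0$ and $0\ne h\in E$, are bounded below.
\item[(ii)] Let $T(r)$ be a function, positive for large $r$, with $\log r=O(T(r))$ and $\log^+|h|_r=O(T(r))$ for each $h\in E$. Let $\varphi$ be convergent. Then for nearly all $r$, every nonzero $h\in E$ satisfies $|\nu_r(h)|_\infty\le\varphi(T(r))$.
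\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{Ladapted}, $\nu_{R_0}$ takes finitely many values on $E\setminus\{0\}$. By convexity, $\nu_r(h)\ge\nu_{R_0}(h)$. This proves (i).

For (ii), we may assume $E\ne0$. Choose an integer $c\ge0$ such that all slopes on $z^cE$ are at least $1$ for $r\ge R_0$. Fix a basis of $z^cE$, and let $D(t)$ be the logarithm of its volume at $r=e^t$. The Laurent coefficients of an element of $\mathcal A_R$ do not depend on $r$, so $D$ is a supremum of affine functions, hence convex.

A basis adapted at $r$ remains adapted at slightly larger radii. By Lemma \ref{Ladapted} (ii), the right derivative $D'(t)$ is therefore the sum of the slopes of an adapted basis. By Lemma \ref{Ladapted} (iii),
$$1\le\nu_r(z^ch)\le D'(\log r)\qquad(0\ne h\in E,\ r\ge R_0).$$
There is a constant $C$ such that $C\le D(\log r)\le CT(r)$ for large $r$. The set of large $t$ with $D'(t)>\varphi(D(t)/C)$ has measure at most
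$$\int\frac{D'(t)\,dt}{\varphi(D(t)/C)}\le C\int_1^\infty\frac{dx}{\varphi(x)}<\infty.$$
Outside this set, $-c<\nu_r(h)\le\varphi(T(r))$. Since $\varphi(T(r))\to\infty$, the lemma follows.
\end{proof}

\section{The Wronskian defect and the second main theorem}\label{Swronskian}

\subsection{The defect}
Let $V\subset\mathcal M_R$ have basis $h_1,\dots,h_d$ over $K$. Set
$$W_\theta(h_1,\dots,h_d)=\det(\theta^{j-1}h_l)_{j,l}=z^{\binom d2}\,W(h_1,\dots,h_d),$$
where $W$ is the ordinary Wronskian. This is nonzero, as $K$ has characteristic $0$.

\begin{definition}
The \emph{defect} of $V$ at $r$ is
$$\delta_r(V)=\log\vol_r(h_1,\dots,h_d)-\log|W_\theta(h_1,\dots,h_d)|_r.$$
\end{definition}

The defect does not depend on the basis. Computing with an adapted basis, we see that $\delta_r(V)\ge0$, and that $\delta_r(V)=0$ if $d=1$. We also see that $\delta_r(wV)=\delta_r(V)$ for $w\in\mathcal M_R^\times$, since multiplication by $w$ preserves adapted tuples and multiplies $W_\theta$ by $w^d$.

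\begin{lemma}\label{Lstep}
Let $h_1,\dots,h_d$, $d\ge2$, be a basis of $V$ adapted at $r$. For $l\ge2$, let $e_l=\nu_r(h_l)-\nu_r(h_1)\ne0$. Let $V'$ be the span of the functions $h_1\theta h_l-h_l\theta h_1$. Then $\dim V'=d-1$, and
$$\delta_r(V)\le\delta_r(V')+\sum_{l=2}^d\log\frac1{|e_l|}.$$
\end{lemma}

\begin{proof}
Dividing $V$ by $h_1$ divides $V'$ by $h_1^2$. So we may assume that $h_1=1$. Then $\theta h_2,\dots,\theta h_d$ is a basis of $V'$, we have $e_l=\nu_r(h_l)$, and
$$W_\theta(1,h_2,\dots,h_d)=W_\theta(\theta h_2,\dots,\theta h_d).$$
The determinant of the coefficients of $\theta h_2,\dots,\theta h_d$ at the indices $e_2,\dots,e_d$ is $e_2\cdots e_d$ times the same determinant for $h_2,\dots,h_d$. By Lemma \ref{Ladapted} (ii),
$$\vol_r(\theta h_2,\dots,\theta h_d)\ge|e_2\cdots e_d|\prod_{l\ge2}|h_l|_r=|e_2\cdots e_d|\,\vol_r(1,h_2,\dots,h_d).\qedhere$$
\end{proof}

\begin{prop}\label{Pdefect}
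Let $V$ be a $d$-dimensional space of entire functions. Let $T(r)$ and $\varphi$ be as in Lemma \ref{Lslopes} (ii), with $E=V$. Then $\delta_r(V)\le\binom d2\log\varphi(T(r))$ for nearly all $r$. If $p=0$, then $\delta_r(V)=0$ for all $r$.
\end{prop}

\begin{proof}
Let $E_1=V$, and let $E_{j+1}$ be the span of all $a\,\theta b-b\,\theta a$ with $a,b\in E_j$. Then $E=E_1+\dots+E_d$ is a finite-dimensional space of entire functions. It does not depend on $r$, and it satisfies the hypothesis of Lemma \ref{Lslopes} (ii). So for nearly all $r$, the slopes $\nu_r$ on $E$ lie in $[0,\varphi(T(r))]$.

Fix such an $r$, and apply Lemma \ref{Lstep} $d-1$ times, choosing an adapted basis each time. The successive spaces lie in $E_1,E_2,\dots,E_d$, and the last has defect $0$. Thus $\delta_r(V)$ is at most a sum of $\binom d2$ terms $\log(1/|e|)$, where each $e$ is an integer with $0<|e|_\infty\le\varphi(T(r))$. Each term is at most $\log\varphi(T(r))$. If $p=0$, each term vanishes, whatever $r$ is.
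\end{proof}

\subsection{Proof of Theorem \ref{Tcartan}}
Let $V$ be the span of $g_0,\dots,g_n$. By Lemma \ref{Ladapted} (i) and (ii),
$$(n+1)T(r,g)-\mbar(r,g)=\inf\ \sum_j\log|\ell_j(g)|_r=\log\vol_r(g_0,\dots,g_n).$$
By (\ref{Ejensen}),
$$\log|W_\theta(g_0,\dots,g_n)|_r=N(r,1/W)+\log|W|_1+\binom{n+1}2\log r.$$
Therefore $\delta(r)=\delta_r(V)$. Since $g$ is nonconstant, $\log r=O(T(r,g))$, and Proposition \ref{Pdefect} applies. \qed

\medskip
We obtain a quantitative form of B\'ezivin's theorem.

\begin{corollary}\label{Cramification}
For every convergent $\varphi$ and nearly all $r$,
$$N(r,1/W)\ge T(r,g)-\binom{n+1}2\log\bigl(r\,\varphi(T(r,g))\bigr)-O(1).$$
\end{corollary}

\begin{proof}
If $(\ell_j)\in GL_{n+1}(\mathcal O_K)$, then $|\ell_j(g)|_r=\|g\|_r$ for some $j$. For every $j$, we have $|\ell_j(g)|_r\ge|\ell_j(g)|_1\ge c$, with $c>0$ depending only on $g$, because all norms on $V$ are equivalent. So $\mbar(r,g)\le nT(r,g)+O(1)$. Now apply Theorem \ref{Tcartan}.
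\end{proof}

The coefficient of $T(r,g)$ is sharp, as one sees from $g=(1:z:\cdots:z^{n-1}:h)$ with $h$ transcendental and entire.

\section{Coefficient estimates for differential operators}\label{Scoeff}

Let $L$ be a nonzero linear differential operator with coefficients in $K(z)$. Clear its denominators, and use $z^j(d/dz)^j=\theta(\theta-1)\cdots(\theta-j+1)$. This gives $w\in K(z)^\times$ such that
$$\Lambda:=wL=\sum_{s=0}^{\sigma}z^{-s}b_s(\theta),\qquad b_s\in K[X],\quad b_0\ne0.$$
The polynomial $b_0$ is the indicial polynomial of $L$ at $\infty$, and is well defined up to a scalar. Write $Z$ for the finite set of its integer roots. For $h\in\mathcal M_R$ and $r>R$, we have
\begin{equation}\label{Erecurrence}
c_{i,r}(\Lambda h)=\sum_{s=0}^\sigma b_s(i+s)\,c_{i+s,r}(h).
\end{equation}

\begin{definition}\label{Ddioph}
The operator $L$ is \emph{Diophantine} if there exist $c>0$ and $\kappa\ge0$ such that $|b_0(i)|\ge c\,(2+|i|_\infty)^{-\kappa}$ for all $i\in\ints\setminus Z$.
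\end{definition}

\begin{remark}\label{Rdioph}
If $p=0$, each $\alpha\in K$ satisfies $|i-\alpha|<1$ for at most one integer $i$. So every $L$ is Diophantine, with $\kappa=0$.

If $p>0$, it suffices that every root $\alpha$ of $b_0$ lying in $\ints_p$ be algebraic over $\mathbb Q$. Indeed, a root outside $\ints_p$ is at positive distance from $\ints$. If $\alpha$ has minimal polynomial $F\in\ints[X]$, then $|i-\alpha|\ge c|F(i)|\ge c/|F(i)|_\infty$ for some $c>0$ and all integers $i\ne\alpha$. This covers the examples in \S\ref{Sintro}, since for constant coefficients the roots of $b_0$ are integers.
\end{remark}

For the rest of this section, $L$ is Diophantine. Set $\beta_i=\min(1,|b_0(i)|)$ for $i\notin Z$, and $\beta_i=1$ for $i\in Z$.

\begin{lemma}\label{Lproduct}
Let $A=\kappa\deg b_0$. There exists $C\ge1$ such that, for all $i\in\ints$ and $j\ge0$,
$$(\beta_i\beta_{i+1}\cdots\beta_{i+j})^{-1}\le C^{j+1}(2+|i|_\infty)^A.$$
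\end{lemma}

\begin{proof}
Let $I=\{i,\dots,i+j\}\setminus Z$, which we may assume is nonempty. Fix a root $\alpha$ of $b_0$, and choose $l_0\in I$ with $|l_0-\alpha|$ minimal. The ultrametric inequality gives $|l-\alpha|\ge|l-l_0|$ for $l\in I$. Hence
$$\prod_{l\in I,\ l\ne l_0}\min(1,|l-\alpha|)\ge|(l_0-i)!\,(i+j-l_0)!|\ge|j!|\ge2^{-j}.$$
The polynomial $b_0(X)/(X-\alpha)$ is bounded on $\ints$. So there is a constant $c'>0$ with
$$\min(1,|l_0-\alpha|)\ge c'(2+|l_0|_\infty)^{-\kappa}\ge c'\,2^{-j\kappa}(2+|i|_\infty)^{-\kappa}.$$
Multiply these bounds over the roots of $b_0$. The leading coefficient of $b_0$ is absorbed into $C$.
\end{proof}

Choose $B\ge1$ bounding all $|b_s(i)|$ for $i\in\ints$, and from now on set $R=2BC$.

\begin{lemma}\label{Lrecurrence}
Let $r\ge R$ and $M\ge0$. Let $(x_i)_{i\in\ints}$ be a sequence in $K$ such that $|x_i|r^i$ is bounded as $i\to+\infty$. Suppose that
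$$|x_i|\,r^i\le M\quad(i\in Z),\qquad \Bigl|\sum_sb_s(i+s)x_{i+s}\Bigr|\,r^i\le M\quad(i\notin Z).$$
Then $|x_i|\,r^i\le C(2+|i|_\infty)^AM$ for all $i$.
\end{lemma}

\begin{proof}
Write $X_i=|x_i|r^i$. For every $i$, the hypotheses give
$$X_i\le\beta_i^{-1}\max\Bigl(M,\ \max_{1\le s\le\sigma}(B/r)^sX_{i+s}\Bigr).$$
Substitute this inequality into itself $l$ times. This bounds $X_i$ by a maximum of terms $\gamma_jM$ with $j\ge0$, and terms $\gamma_jX_{i+j}$ with $j\ge l$. Here, by Lemma \ref{Lproduct},
$$\gamma_j=(B/r)^j(\beta_i\cdots\beta_{i+j})^{-1}\le2^{-j}C(2+|i|_\infty)^A.$$
The terms of the second kind tend to $0$ as $l\to\infty$.
\end{proof}

For each $\zeta\in Z$, downward induction gives a unique series $u_\zeta=\sum_{i\le\zeta}x_iz^i$ with the following properties: $x_\zeta=1$, the coefficients at the other elements of $Z$ vanish, and $\Lambda u_\zeta$ involves only monomials $z^i$ with $i\in Z$. Lemma \ref{Lrecurrence}, applied with $r=R$, shows that $u_\zeta\in\mathcal A_R$.

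Let $U$ be the span of the $u_\zeta$, and let $U_L=\{u\in U: Lu=0\}$. The top exponent of a nonzero solution of $Lu=0$ in $K((1/z))$ lies in $Z$. More generally, a series in $K((1/z))$ whose image under $\Lambda$ is supported on $Z$ is determined by its coefficients on $Z$. So $U_L$ is the space of all solutions of $Lu=0$ in $K((1/z))$.

Set $R_0=2R$. The slopes of elements of $U$ are at most $\max Z$, and they are bounded below by Lemma \ref{Lslopes} (i). The same holds for $\Lambda U$. Thus there is a constant $c$ such that
\begin{equation}\label{Emoderate}
r^{-c}|u|_{R_0}\le|u|_r\le r^c|u|_{R_0}\qquad(u\in U\cup\Lambda U,\ r\ge R_0).
\end{equation}

\section{Zeros of derivatives}\label{Smain}

\subsection{An asymptotic formula}
We keep the notation of \S\ref{Scoeff}. Let $L$ be Diophantine of order $k\ge1$, let $f=P/Q$ be transcendental, and write $T=T(r,f)$.

Note that $f\notin U$. Otherwise $f$ would have finitely many poles and $m(r,f)=O(\log r)$, so it would be rational. For $r\ge R_0$, set
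$$\Delta(r)=\inf_{u\in U_L}|f-u|_r.$$
If $L=(d/dz)^k$, this is the distance from $f$ to the polynomials of degree less than $k$.

\begin{lemma}\label{Ldistance}
We have $\log\Delta(r)\ge m(r,f)-N(r,f)-O(\log r)$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $u\in U_L$. The sum $KP+U_LQ$ is direct and finite-dimensional. By equivalence of norms, there is $c>0$ with
$$|P-uQ|_{R_0}\ge c\max(1,|u|_{R_0}).$$
Lemma \ref{Lslopes} (i) for this space, together with (\ref{Emoderate}), gives
$$\max(1,|u|_r)\le r^{O(1)}|P-uQ|_r=r^{O(1)}|Q|_r\,|f-u|_r.$$
Now $|f|_r\le\max(|u|_r,|f-u|_r)$, and $|Q|_r$ is bounded below. Hence
$$\max(1,|f|_r)\le r^{O(1)}|Q|_r\,|f-u|_r.$$
Take logarithms, and use $\log|Q|_r=N(r,f)+O(1)$.
\end{proof}

\begin{prop}\label{Pexact}
We have $Lf\ne0$. For nearly all $r$,
\begin{align}
\log|Lf|_r&=\log\Delta(r)+O(\log(rT)),\label{Esize}\\
N(r,1/Lf)&=N(r,f)+k\Nbar(r,f)+\log\Delta(r)+O(\log(rT)).\label{Ecount}
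\end{align}
If $p=0$, both hold for all large $r$, with error $O(\log r)$.
\end{prop}

\begin{proof}
Since $\log|w|_r=O(\log r)$, we may replace $L$ by $\Lambda$ in (\ref{Esize}). There is a constant $C_1\ge1$ such that $|\Lambda h|_r\le C_1|h|_r$ for all $h\in\mathcal M_R$ and $r\ge R_0$. Taking $h=f-u$ with $u\in U_L$ gives $|\Lambda f|_r\le C_1\Delta(r)$.

For the other direction, fix $r\ge R_0$ and set
$$u=\sum_{\zeta\in Z}c_{\zeta,r}(f)\,u_\zeta\in U,\qquad x_i=c_{i,r}(f-u).$$
Then $x_i=0$ for $i\in Z$. For $i\notin Z$, equation (\ref{Erecurrence}) gives $\sum_sb_s(i+s)x_{i+s}=c_{i,r}(\Lambda f)$. By (\ref{Ecoeff}), Lemma \ref{Lrecurrence} applies with $M=|\Lambda f|_r$. Since $f\ne u$, we may use it at the index $\nu=\nu_r(f-u)$. We obtain
\begin{equation}\label{Ekey}
|f-u|_r\le C(2+|\nu|_\infty)^A\,|\Lambda f|_r.
\end{equation}
In particular, $Lf\ne0$.

The function $u$ need not lie in $U_L$. Fix a complement $U_1$ of $U_L$ in $U$, independent of $r$, and write $u=u_0+u_1$ with $u_0\in U_L$ and $u_1\in U_1$. As $\Lambda$ is injective on $U_1$, (\ref{Emoderate}) gives $|u_1|_r\le r^{O(1)}|\Lambda u|_r$. Also,
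$$|\Lambda u|_r\le\max(|\Lambda f|_r,\ C_1|f-u|_r).$$
Combining these with (\ref{Ekey}) yields
$$\Delta(r)\le\max(|f-u|_r,|u_1|_r)\le r^{O(1)}(2+|\nu|_\infty)^A\,|\Lambda f|_r.$$

If $p=0$, then $A=0$ by Remark \ref{Rdioph}, and (\ref{Esize}) follows for all large $r$. In general, $\nu=\nu_r(P-uQ)-\nu_r(Q)$. Although $u$ depends on $r$, both $P-uQ$ and $Q$ lie in the fixed space $KP+KQ+UQ$. Lemma \ref{Lslopes} (ii), with $\varphi(x)=x^2$, shows that $|\nu|_\infty\le2T^2$ for nearly all $r$. This proves (\ref{Esize}).

Away from the finitely many zeros and poles of the nonzero coefficients of $L$, the poles of $Lf$ are those of $f$, with their orders raised by $k$. Thus
\begin{equation}\label{Epoles}
N(r,Lf)=N(r,f)+k\Nbar(r,f)+O(\log r).
\end{equation}
Now (\ref{Ecount}) follows from (\ref{Ejensen}) and (\ref{Esize}).
\end{proof}

\subsection{Proof of Theorem \ref{Tmain}}
Insert Lemma \ref{Ldistance} into (\ref{Ecount}). The terms $N(r,f)$ cancel, leaving
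$$N(r,1/Lf)\ge k\Nbar(r,f)+m(r,f)-O(\log(rT))$$
for nearly all $r$. \qed

\subsection{Applications}
The first application compares the growth of $f$ and $Lf$.

\begin{corollary}
For nearly all $r$,
$$T(r,Lf)\ge\max\bigl(m(r,f),N(r,f)\bigr)+k\Nbar(r,f)-O(\log(rT)).$$
In particular, $T(r,Lf)\ge(\frac12-o(1))\,T(r,f)$ for nearly all $r$.
\end{corollary}

\begin{proof}
By (\ref{Ejensen}), $T(r,Lf)=\max(N(r,Lf),N(r,1/Lf))+O(1)$. Apply (\ref{Epoles}) and Theorem \ref{Tmain}.
\end{proof}

Recall that the deficiency of a value $b$ for a function $h$ is
$$1-\limsup_{r\to\infty}\frac{N(r,1/(h-b))}{T(r,h)}.$$

\begin{corollary}
Let $f$ be transcendental, $k\ge1$ and $b\in K$.
\begin{enumerate}
\item[(i)] Let $\tau=\liminf\Nbar(r,f)/T(r,f)$. The deficiency of $b$ for $f^{(k)}$ is at most $1/(1+k\tau)$.
\item[(ii)] If $f$ has finite lower order, then $f^{(k)}$ takes the value $b$ infinitely often.
\end{enumerate}
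\end{corollary}

\begin{proof}
Replacing $f$ by $f-bz^k/k!$, we may assume that $b=0$. Part (i) follows from Theorem \ref{Tmain} and the bound $T(r,f^{(k)})\le T+k\Nbar(r,f)$.

For (ii), suppose that $f^{(k)}$ has finitely many zeros. Then $\Nbar(r,f)+m(r,f)=O(\log(rT))$ for nearly all $r$. But $(\Nbar(r,f)+m(r,f))/\log r\to\infty$, whether $f$ has finitely or infinitely many poles. Hence $\log T/\log r\to\infty$ outside a set of finite logarithmic measure. Since $T$ is nondecreasing, the same holds as $r\to\infty$ without restriction. So $f$ has infinite lower order.
\end{proof}

Lastly, we prove the inequality for a class of operators with transcendental coefficients.

\begin{prop}
Let $f$ be transcendental, and let $a_1,\dots,a_k$ be linearly independent meromorphic functions with $T(r,a_j)=o(T(r,f))$. Write $F=W(a_1,\dots,a_k,f)$. Then for nearly all $r$,
$$k\Nbar(r,f)+m(r,f)\le N(r,1/F)+o(T(r,f)).$$
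\end{prop}

\begin{proof}
Write $a_j=A_j/H$, with $A_j$ and $H$ entire, and with $\log^+|A_j|_r$ and $\log^+|H|_r$ both $o(T)$. The entire functions $QA_1,\dots,QA_k,HP$ are linearly independent, since $f$ grows too fast to be a combination of the $a_j$. Their Wronskian is $(QH)^{k+1}F$.

Fix $r\ge1$, and choose an adapted basis of the span of the $QA_j$. By Lemma \ref{Ladapted} (ii), the matrix of its coefficients at its own slopes is invertible. So there exists $u=\sum\lambda_ja_j$ such that the coefficients of $h=QH(f-u)$ vanish at these $k$ slopes. Adjoining $h$ to the basis gives an adapted tuple, whence
$$\vol_r(QA_1,\dots,QA_k,HP)=|Q|_r^k\,\vol_r(A_1,\dots,A_k)\,|h|_r.$$
The middle factor is nondecreasing in $r$, so it is bounded below.

By equivalence of norms, $|h|_r\ge|h|_1\ge c\max(1,|\lambda_1|,\dots,|\lambda_k|)$ for a constant $c>0$. Since $f=u+h/(QH)$, it follows that $m(r,f)\le\log|h|_r+o(T)$. Proposition \ref{Pdefect} now gives, for nearly all $r$,
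\begin{equation}\label{Esmall}
\log|F|_r\ge m(r,f)-N(r,f)-o(T).
\end{equation}

It remains to count the poles of $F$. Write $W_a=W(a_1,\dots,a_k)$, and let $z_0$ be a pole of $f$ of order $\mu$. Recall that $d$ functions with distinct orders $o_1,\dots,o_d$ at $z_0$ have a Wronskian of order $\sum o_j-\binom d2$.

If $\mu>\ord_{z_0}H$, then every nonzero combination of the $a_j$ has order greater than $-\mu$ at $z_0$. In that case $\ord_{z_0}F=\ord_{z_0}W_a-\mu-k$. Otherwise, $\mu+k\le(k+1)\ord_{z_0}H$. Summing over the poles of $f$,
$$N(r,F)\ge N(r,f)+k\Nbar(r,f)-N(r,1/W_a)-(k+1)N(r,1/H).$$
The last two terms are $o(T)$. We conclude by (\ref{Ejensen}) and (\ref{Esmall}).
\end{proof}

\appendix
\section{Examples in residue characteristic $p$}\label{Aexamples}

In this appendix, $p>0$.

\begin{example}\label{Xexceptional}
\emph{The exceptional set in Theorem \ref{Tmain} is needed, even for $L=d/dz$.}
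Set $n_0=1$. For $j\ge1$, set $e_j=j^2n_{j-1}$ and $n_j=p^{e_j}$. The function $f=\sum_{j\ge1}(p^jz)^{n_j}$ is entire. For $r=p^t$, we have
$$\log_p|f|_r=\max_l\,n_l(t-l),\qquad \log_p|\theta f|_r=\max_l\,\bigl(n_l(t-l)-e_l\bigr).$$
Take $t=j+e_j/n_j$, which is less than $j+1$. The first maximum is at least $e_j$. In the second, the terms with $l\ge j$ are at most $0$, and the others are at most $jn_{j-1}=e_j/j$. So $N(r,1/f')=o(T(r,f))$ along this sequence of radii, while $m(r,f)=T(r,f)$.
\end{example}

\begin{example}\label{Xliouville}
\emph{The Diophantine hypothesis is needed.}
Set $n_1=1$ and $n_{j+1}=n_j+p^{2n_j}$. The $n_j$ converge to some $\alpha\in\ints_p$, with $|n_j-\alpha|=p^{-2n_j}$. Let $L=\theta-\alpha$ and $f=\sum_{j\ge1}(p^jz)^{n_j}$. For $r=p^t$,
$$\log_p|Lf|_r=\max_j\,n_j(t-j-2).$$
Comparing with the $(j+1)$st term of $f$, we see that the $j$th term here is at most $(n_j/n_{j+1})\log_p|f|_r$, and $n_j/n_{j+1}\to0$. For each fixed $j$, this term is $O(t)=o(T(r,f))$. Thus $N(r,1/Lf)=o(m(r,f))$ as $r\to\infty$, and the inequality of Theorem \ref{Tmain} fails for all large $r$.
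\end{example}

\begin{example}\label{Xoptimal}
\emph{The error term in Theorem \ref{Tcartan} is optimal.}
Let $\varphi$ be positive and nondecreasing, with $\varphi(2x)=O(\varphi(x))$ and $\int_1^\infty dx/\varphi(x)=\infty$. We construct a curve $g$ in $\mathbb P^n$ such that, for all large $r$,
$$\delta(r)\ge\binom{n+1}2\log\bigl(2\varphi(T(r,g))\bigr).$$
If $\varphi$ is bounded, we may replace it by $x$. So assume that it is unbounded.

Choose $a$ such that $a\varphi(1)\ge1$, and $a\varphi(x/2)\ge2e\,\varphi(nx)$ for large $x$. For $x\ge1$, let $s(x)$ be the least power of $p$ that is at least $a\varphi(x)$. Then $x\mapsto\int_1^xdy/s(y)$ is a bijection from $[1,\infty)$ to $[0,\infty)$. Its inverse $G$ is convex and piecewise affine, and its slopes form an infinite set $S$ of powers of $p$. Write
$$G(t)=\max_{s\in S}\,(\lambda_s+st),$$
where $\lambda_s+st$ is the piece of slope $s$.

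Choose $c_s\in K$ with $\lambda_s-1\le\log|c_s|\le\lambda_s$, and let $f=\sum_{s\in S}c_sz^s$. This function is entire, because $\lambda_s+st\le G(t+1)-s$. For $r=e^t$ and $x=G(t)$, we have
$$x-1\le\log|f|_r\le x,\qquad \log|\theta f|_r\le\max_{s\in S}\,(\lambda_s+st-\log s).$$

We claim that, for large $t$, each term in the last maximum is at most $x-\log(a\varphi(x/2))$. This is clear if $s\ge s(x/2)$. Otherwise $s\le s(x/2)/2$. Then, on the interval where $G$ rises from $x/2$ to $x$, the affine function of slope $s$ rises by at most $x/4$. So $\lambda_s+st\le3x/4$. Since $\varphi$ has polynomial growth, the claim follows. Hence $|f|_r/|\theta f|_r\ge2\varphi(nx)$ for large $r$.

Now let $g=(1:f:\cdots:f^n)$, so that $T(r,g)\le nx$. The powers of $f$ are adapted at every $r\ge1$, and
$$W_\theta(1,f,\dots,f^n)=1!\,2!\cdots n!\ (\theta f)^{\binom{n+1}2}.$$
Therefore $\delta(r)\ge\binom{n+1}2\log(|f|_r/|\theta f|_r)$, which gives the required bound.
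\end{example}

\begin{thebibliography}{BBE}
\bibitem[AP]{AP} Ta Thi Hoai An and Nguyen Viet Phuong, \emph{Non-Archimedean second main theorem sharing small functions}, arXiv:2111.08917.
\bibitem[Be]{Be} J.-P. B\'ezivin, \emph{Wronskien et \'equations diff\'erentielles $p$-adiques}, Acta Arith. 158 (2013).
\bibitem[BBE]{BBE} J.-P. B\'ezivin, K. Boussaf and A. Escassut, \emph{Zeros of the derivative of a $p$-adic meromorphic function}, Bull. Sci. Math. 136 (2012).
\bibitem[Ch]{Ch} W. Cherry, \emph{Lectures on non-Archimedean function theory}, arXiv:0909.4509.
\bibitem[CY]{CY} W. Cherry and Z. Ye, \emph{Non-Archimedean Nevanlinna theory in several variables and the non-Archimedean Nevanlinna inverse problem}, Trans. Amer. Math. Soc. 349 (1997).
\bibitem[Cl]{Cl} D. N. Clark, \emph{A note on the $p$-adic convergence of solutions of linear differential equations}, Proc. Amer. Math. Soc. 17 (1966).
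\bibitem[CTT]{CTT} A. Cohen, M. Temkin and D. Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. 303 (2016).
\bibitem[DR]{DR} B. Dwork and P. Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. 259 (1980).
\bibitem[Er]{Er} A. Eremenko, \emph{On the second main theorem of Cartan}, Ann. Acad. Sci. Fenn. Math. 39 (2014).
\bibitem[FW]{FW} G. Frank and G. Weissenborn, \emph{Rational deficient functions of meromorphic functions}, Bull. London Math. Soc. 18 (1986).
\bibitem[KT]{KT} Ha Huy Khoai and Mai Van Tu, \emph{$p$-adic Nevanlinna--Cartan theorem}, Internat. J. Math. 6 (1995).
\bibitem[La]{La} S. Lang, \emph{The error term in Nevanlinna theory}, Duke Math. J. 56 (1988).
\bibitem[Ya]{Ya} K. Yamanoi, \emph{Zeros of higher derivatives of meromorphic functions in the complex plane}, Proc. London Math. Soc. (3) 106 (2013).
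\end{thebibliography}

\end{document}
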